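\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Non-linear Young equations in the plane by one contraction]
{Non-linear Young equations in the plane and pathwise regularization by noise: a proof by one contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bechtold, Harang and Rana proved that an integral equation in the plane with distributional drift is well posed once it is perturbed by a field with a sufficiently regular local time. We give a short, self-contained proof of their theorem. The integral is constructed by using Young's one-dimensional inequality twice, and the solution on the whole square comes from one application of Banach's fixed point theorem. No multiparameter sewing lemma and no continuation of local solutions are needed. For time exponents $\gamma_1,\gamma_2>\frac12$, the argument also lowers the threshold for the spatial regularity from $1+1/\min(\gamma_1,\gamma_2)$ to $1/\gamma_1+1/\gamma_2-1$. The result on the wave equation with noisy boundary follows as a corollary.
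\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ill-posed differential equation can become well posed when an irregular path is added to it. The model case of this \emph{regularization by noise} is
\[
\dd x_t=b(x_t)\dd t+\dd z_t .
\]
For Brownian $z$, a bounded measurable drift suffices for strong uniqueness (Zvonkin \cite{Zvonkin}) and even for path-by-path uniqueness (Davie \cite{Davie}). Catellier and Gubinelli \cite{CG} reached distributional drifts by rewriting the problem as a non-linear Young equation. Harang and Perkowski \cite{HP} expressed the requirement on $z$ through its local time. The one-parameter theory is surveyed in \cite{Galeati}.

Bechtold, Harang and Rana \cite{BHR} carried this approach over to the equation
\begin{equation}\label{eq:sde}
x_t=\xi_t+\int_0^t b(x_s)\dd s+w_t,\qquad t=(t_1,t_2)\in[0,T]^2,
\end{equation}
where $w$ is a continuous field and $\int_0^t$ denotes integration over $[0,t_1]\times[0,t_2]$. This is the integral form of a Goursat problem, and hence of a wave equation in characteristic coordinates. Let $L^{-w}$ be the local time of $-w$, and write $\square_R$ for the increment over a rectangle $R$. For continuous $b$ one has $\int_R b(x+w_r)\dd r=(b*\square_RL^{-w})(x)$, and the right-hand side makes sense for distributions as well. Accordingly, $x=w+\theta$ is called a solution of \eqref{eq:sde} if $\theta$ lies in the two-parameter H\"older space $C^\gamma$ and
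\begin{equation}\label{eq:nly}
\theta_t=\xi_t+\int_0^tA(\dd s,\theta_s),\qquad t\in[0,T]^2,
\end{equation}
with $A=b*L^{-w}$. The integral is the non-linear Young integral
\begin{equation}\label{eq:def}
\int_RA(\dd s,y_s):=\lim_{|\cP|\to0}\sum_{R'\in\cP}(\square_{R'}A)(y_{R'^-}),
\end{equation}
where $\cP$ runs over the grid partitions of $R$ and $R'^-$ is the lower left corner of $R'$. We prove the following form of the main theorem of \cite{BHR}. The function spaces are recalled in Section~\ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $T>0$, $\gamma\in(\frac12,1]^2$, and $p,q\in[1,\infty]$ with $\frac1p+\frac1q=1$. Let $\alpha,\zeta\in\RR$ satisfy
\begin{equation}\label{eq:cond}
\alpha+\zeta>\frac1{\gamma_1}+\frac1{\gamma_2}-1 .
\end{equation}
Suppose that $w\in C([0,T]^2;\RR^d)$ has a local time $L^{-w}\in C^\gamma([0,T]^2;B^\alpha_{q,q})$. Let $b\in B^\zeta_{p,p}(\RR^d;\RR^d)$ and $A=b*L^{-w}$. Then the limit \eqref{eq:def} exists for every $y\in C^\gamma([0,T]^2;\RR^d)$. For every $\xi\in C^\gamma([0,T]^2;\RR^d)$, equation \eqref{eq:nly} has exactly one solution $\theta\in C^\gamma([0,T]^2;\RR^d)$. In other words, \eqref{eq:sde} has a unique solution $x=w+\theta$.
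\end{thm}

\begin{rem}
In \cite[Theorems 1 and 28]{BHR} it is assumed that $\alpha+\zeta\ge2+\eta_i$ and $(1+\eta_i)\gamma_i>1$ for $i=1,2$. This gives $\alpha+\zeta>1+1/\gamma_1$, which implies \eqref{eq:cond} because $1/\gamma_2<2$. So Theorem~\ref{thm:main} contains their result, and it saves $2-1/\max(\gamma_1,\gamma_2)$ derivatives.
\end{rem}

The proof in \cite{BHR} starts from the multiparameter sewing lemma of Harang \cite{Harang}. Its three hypotheses are verified once for the integral, and again, at greater length, for the difference of two integrals. A Picard argument then gives a solution on a small rectangle, and the reader is referred to \cite{Harang} for the continuation to $[0,T]^2$. That last step is delicate. Composition with a smooth function grows superlinearly in the two-parameter H\"older norm, as Quer-Sardanyons and Tindel \cite{QT} had already observed. The size of each new rectangle therefore depends on the part of the solution that has already been constructed.

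We avoid the continuation altogether. Dilate $[0,T]^2$ to $[0,N]^2$, so that $A$ has size $O(N^{-\gamma_1-\gamma_2})=o(1/N)$. Consider the functions that vanish on the axes and whose rectangular increments have size at most $1/N$ on each unit cell. A horizontal or vertical increment of such a function inside a cell is a sum of at most $N$ rectangular ones. Its H\"older seminorm on every cell is thus bounded independently of $N$, and the superlinear growth never comes into play. The Picard map preserves this set, and it is a contraction once the cell $(i,j)$ is given the weight $2^{-i-j}$. The two estimates on the integral that this requires come from a single linear bound and the mean value formula.

The individual tools are classical. Lemma~\ref{lem:young} is Young's argument of removing points \cite{Young}. Running it in one variable after the other is how Towghi \cite{Towghi}, Friz and Victoir \cite{FV}, and Quer-Sardanyons and Tindel \cite{QT} treat linear integrals in the plane; see \cite{CP} for a rough path version. The Taylor formula in Lemma~\ref{lem:comp} is also behind \cite[Lemma 15]{BHR}. Exponentially weighted norms go back to Bielecki \cite{Bielecki}, and measuring H\"older norms only at small scales is a familiar device for one-parameter equations \cite{FH}. What we have not found in earlier work is the invariant set described above and the condition \eqref{eq:cond}. Apart from Banach's fixed point theorem and one standard Besov embedding, everything used for Theorem~\ref{thm:main} is proved below.

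Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:young} constructs the integral and solves \eqref{eq:nly} for a general field $A$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:sde} and applied to the wave equation in Section~\ref{sec:wave}. Section~\ref{sec:remarks} lists some open questions.

\section{Notation}\label{sec:notation}

Intervals are compact, and rectangles are products of two intervals. We write $J^-$ for the left endpoint of an interval $J$, and $|P|$ for the mesh of a partition $P$. A grid partition of $I_1\times I_2$ is the product of a partition of $I_1$ and a partition of $I_2$. For $R=[s_1,t_1]\times[s_2,t_2]$ and $\rho\in(0,1]^2$ put
\[
\square_Rf=f(t_1,t_2)-f(t_1,s_2)-f(s_1,t_2)+f(s_1,s_2),\qquad
m(R)^\rho=|t_1-s_1|^{\rho_1}|t_2-s_2|^{\rho_2}.
\]
A function of intervals or rectangles is \emph{additive} if, whenever a set is cut into two of the same kind, its value is the sum of the values on the two pieces. An example is $R\mapsto\square_Rf$.

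Let $E$ be a normed space. On an interval $I$, the norm of $C^\nu(I;E)$, $0<\nu\le1$, is the supremum norm plus the $\nu$-H\"older seminorm. On a square $Q$ we use the seminorms
\begin{gather*}
[f]_{(1,0),\rho;Q}=\sup\frac{|f(t_1,s_2)-f(s_1,s_2)|}{|t_1-s_1|^{\rho_1}},\qquad
[f]_{(0,1),\rho;Q}=\sup\frac{|f(s_1,t_2)-f(s_1,s_2)|}{|t_2-s_2|^{\rho_2}},\\
[f]_{(1,1),\rho;Q}=\sup_{R\subset Q}\frac{|\square_Rf|}{m(R)^\rho}.
\end{gather*}
Their sum is $[f]_{\rho;Q}$, and $\|f\|_{\rho;Q}=\sup_Q|f|+[f]_{\rho;Q}$ is the norm of $C^\rho(Q;E)$. We omit $Q$ when it is the whole domain. For $Q=I_1\times I_2$ we have
\begin{equation}\label{eq:facts}
\|f\|_{C^{\rho_2}(I_2;C^{\rho_1}(I_1;E))}\le\|f\|_{\rho;Q},\qquad
\|fg\|_{\rho;Q}\le\|f\|_{\rho;Q}\|g\|_{\rho;Q}.
\end{equation}
The first inequality is immediate from the definitions. The second, in which $f$ may be a matrix and $g$ a vector, follows from the product rule for differences applied in each variable.

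For $\sigma=k+\eta$ with $k\ge0$ an integer and $0<\eta\le1$, let $C^\sigma_x$ be the space of functions on $\RR^d$ whose derivatives of order $0,\dots,k$ are bounded and whose $k$-th derivative is $\eta$-H\"older. These spaces decrease as $\sigma$ grows. For a field $A=A_t(x)$ with values in $\RR^d$ set
\[
\|A\|_{\gamma,\sigma}=\sup_R\frac{\|\square_RA\|_{C^\sigma_x}}{m(R)^\gamma}.
\]

Finally, $\Delta_j$, $j\ge-1$, are the Littlewood--Paley blocks on $\RR^d$, and $\|f\|_{B^s_{p,p}}$ is the $\ell^p$ norm of $(2^{js}\|\Delta_jf\|_{L^p})_j$. We use the embedding $B^s_{\infty,\infty}\subset C^\sigma_x$ for $0<\sigma<s$; see \cite[Chapter 2]{BCD}.

\section{2D non-linear Young integrals and equations}\label{sec:young}

Throughout this section $\gamma\in(\frac12,1]^2$ and $\sigma>1/\gamma_1+1/\gamma_2-1$. Since $0\le1/\gamma_i-1<1$, we can fix numbers $\beta_i\in(1/\gamma_i-1,1]$ such that $\beta:=\beta_1+\beta_2\le\sigma-1$. Put $\rho_i=\beta_i\gamma_i$. Then
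\[
0<\rho_i\le\gamma_i,\qquad \gamma_i+\rho_i>1,\qquad i=1,2.
\]
Constants $C$ may depend on the exponents, on $d$, and on the size of the underlying interval or square, but not on its position.

\subsection{Young's inequality in one and two variables}

\begin{lem}\label{lem:young}
Let $\kappa,\nu\in(0,1]$ with $\mu:=\kappa+\nu>1$. Let $J\mapsto g(J,\cdot)\in C^\nu(I_0;E)$ be an additive function of the subintervals of $I_0$ with $\|g(J,\cdot)\|_{C^\nu}\le a|J|^\kappa$. For a partition $P$ of an interval $I\subset I_0$ put $S(P)=\sum_{J\in P}g(J,J^-)$. Then, for every refinement $P'$ of $P$,
\[
|S(P)|\le Ca|I|^\kappa,\qquad |S(P')-S(P)|\le Ca|P|^{\mu-1}.
\]
\end{lem}

\begin{proof}
If $P$ has $n+1\ge2$ intervals, then some adjacent pair $J,J'$ has total length at most $2|I|/n$. Merging this pair changes the sum by
\[
|g(J',J'^-)-g(J',J^-)|\le a|J'|^\kappa|J|^\nu\le a(2|I|/n)^\mu .
\]
Repeat until only $I$ is left. Since $\sum n^{-\mu}<\infty$, we get $|S(P)-g(I,I^-)|\le Ca|I|^\mu$, which gives the first bound. For the second, apply this estimate to the partition that $P'$ induces on each $J\in P$, and sum over $J$.
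\end{proof}

\begin{lem}\label{lem:young2}
Let $Q$ be a square, and let $R\mapsto g(R,\cdot)\in C^\rho(Q;\RR^d)$ be an additive function of the rectangles in $Q$ with $\|g(R,\cdot)\|_{\rho;Q}\le a\,m(R)^\gamma$. Then for every $R\subset Q$ the sums $\sum_{R'\in\cP}g(R',R'^-)$ over grid partitions of $R$ converge as $|\cP|\to0$. The limit is additive in $R$ and bounded by $Ca\,m(R)^\gamma$.
\end{lem}

\begin{proof}
Let $R=I_1\times I_2$, and write $S(P_1,P_2)$ for the sum over $P_1\times P_2$. Fix $P_2$ and set
\[
G(J_1,s_1)=\sum_{J_2\in P_2}g\big(J_1\times J_2,(s_1,J_2^-)\big).
\]
By \eqref{eq:facts}, Lemma~\ref{lem:young} applies in the second variable with $E=C^{\rho_1}$ and with $a|J_1|^{\gamma_1}$ in place of $a$. It gives
\[
\|G(J_1,\cdot)\|_{C^{\rho_1}}\le Ca|I_2|^{\gamma_2}|J_1|^{\gamma_1}.
\]
Now $G$ is additive in $J_1$, and $S(P_1,P_2)=\sum_{J_1\in P_1}G(J_1,J_1^-)$. So Lemma~\ref{lem:young} applies to $G$ as well. For every refinement $P_1'$ of $P_1$ we obtain, uniformly in $P_2$,
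\[
|S(P_1,P_2)|\le Ca\,m(R)^\gamma,\qquad
|S(P_1',P_2)-S(P_1,P_2)|\le Ca|P_1|^{\gamma_1+\rho_1-1}.
\]
By symmetry, the analogous bound holds when $P_2$ is refined. Comparing two grids with their common refinement shows that the sums are Cauchy as the mesh tends to zero. Additivity follows by using grids that contain the cut.
\end{proof}

\subsection{2D non-linear Young integral}

\begin{lem}\label{lem:comp}
Let $y,z\in C^\gamma(Q;\RR^d)$ with $[y]_{\gamma;Q},[z]_{\gamma;Q}\le K$. Then, with $C$ depending also on $K$,
\[
\|f(y)\|_{\rho;Q}\le C\|f\|_{C^\beta_x},\qquad
\|f(y)-f(z)\|_{\rho;Q}\le C\|f\|_{C^{1+\beta}_x}\|y-z\|_{\gamma;Q}.
\]
\end{lem}

\begin{proof}
For the first bound let $\|f\|_{C^\beta_x}=1$. As $\beta_i\le\min(\beta,1)$, the function $f$ is bounded and $\beta_i$-H\"older. This controls the supremum and the two one-directional seminorms of $f(y)$. Now take $R=I_1\times I_2\subset Q$ and put $\ell_i=|I_i|^{\gamma_i}$. We must show that $|\square_Rf(y)|\le C\ell_1^{\beta_1}\ell_2^{\beta_2}$, and by symmetry we may assume $\ell_1\le\ell_2$.

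If $\beta\le1$, estimating the two horizontal increments separately gives $|\square_Rf(y)|\le2(K\ell_1)^\beta\le C\ell_1^{\beta_1}\ell_2^{\beta_2}$.

If $\beta>1$, let $y_{00},y_{10}$ be the values of $y$ at the lower corners of $R$ and $y_{01},y_{11}$ those at the upper corners. Put $p_j=(1-\lambda)y_{0j}+\lambda y_{1j}$. Then
\[
\square_Rf(y)=\int_0^1\Big(Df(p_1)\,\square_Ry+\big(Df(p_1)-Df(p_0)\big)(y_{10}-y_{00})\Big)\dd\lambda .
\]
Since $|p_1-p_0|\le K\ell_2$ and $\beta-1\le1$,
\[
|\square_Rf(y)|\le C\big(\ell_1\ell_2+\ell_1\ell_2^{\beta-1}\big)\le C\ell_1\ell_2^{\beta-1}
=C\ell_1^{\beta_1}\ell_2^{\beta_2}(\ell_1/\ell_2)^{1-\beta_1}\le C\ell_1^{\beta_1}\ell_2^{\beta_2}.
\]

For the second bound, write
\[
f(y)-f(z)=\int_0^1Df\big(\lambda y+(1-\lambda)z\big)(y-z)\dd\lambda .
\]
Apply the first bound to $Df$, and use the product inequality in \eqref{eq:facts} together with $\|y-z\|_{\rho;Q}\le C\|y-z\|_{\gamma;Q}$.
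\end{proof}

\begin{prop}\label{prop:integral}
Let $\|A\|_{\gamma,\sigma}<\infty$, and let $y,z\in C^\gamma(Q;\RR^d)$ with $[y]_{\gamma;Q},[z]_{\gamma;Q}\le K$. Then the integral \eqref{eq:def} exists and is additive in $R\subset Q$. With $C$ depending also on $K$,
\begin{align}
\Big|\int_RA(\dd s,y_s)\Big|&\le C\|A\|_{\gamma,\sigma}\,m(R)^\gamma,\label{eq:size}\\
\Big|\int_RA(\dd s,y_s)-\int_RA(\dd s,z_s)\Big|&\le C\|A\|_{\gamma,\sigma}\|y-z\|_{\gamma;Q}\,m(R)^\gamma.\label{eq:lip}
\end{align}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:young2} to $g(R,s)=(\square_RA)(y_s)$ and to $g(R,s)=(\square_RA)(y_s)-(\square_RA)(z_s)$. Its hypothesis is Lemma~\ref{lem:comp} for $f=\square_RA$, since $1+\beta\le\sigma$.
\end{proof}

\subsection{Existence, uniqueness and stability}

\begin{thm}\label{thm:nly}
Let $\|A\|_{\gamma,\sigma}<\infty$ and $\xi\in C^\gamma([0,T]^2;\RR^d)$. Then \eqref{eq:nly} has exactly one solution $\theta\in C^\gamma([0,T]^2;\RR^d)$.
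\end{thm}

\begin{proof}
\emph{Step 1: dilation.} Let $C_0$ be the constant of Proposition~\ref{prop:integral} for squares of side $1$ and $K=4$. Take an integer $N\ge T$, put $h=T/N$, and replace $A_t,\xi_t,\theta_t$ by $A_{ht},\xi_{ht},\theta_{ht}$. Riemann sums are mapped to Riemann sums, so we get an equivalent equation of the same form on $[0,N]^2$. The dilation multiplies $\|A\|_{\gamma,\sigma}$ by $h^{\gamma_1+\gamma_2}$, and $[\xi]_\gamma$ by at most $h^{1/2}$. Because $\gamma_1+\gamma_2>1$,
\begin{equation}\label{eq:key}
Nh^{\gamma_1+\gamma_2}\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}
Hence for all large $N$ the dilated data satisfy
\begin{equation}\label{eq:small}
[\xi]_\gamma\le1,\qquad \varepsilon:=C_0\|A\|_{\gamma,\sigma}\le\frac1{32N}.
\end{equation}

\emph{Step 2: the space.} Let $X$ consist of the functions $u\in C^\gamma([0,N]^2;\RR^d)$ that vanish on both axes. For the cells $Q_{ij}=[i-1,i]\times[j-1,j]$, $1\le i,j\le N$, define
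\[
c_{ij}(u)=[u]_{(1,1),\gamma;Q_{ij}},\qquad
\|u\|_*=\max_{i,j}2^{-i-j}c_{ij}(u),\qquad
\cB=\Big\{u\in X:\ \max_{i,j}c_{ij}(u)\le\frac1N\Big\}.
\]
Each value of $u\in X$, and each horizontal or vertical increment, equals the increment over a rectangle that reaches an axis. Cutting that rectangle along the cells gives
\[
\sup_{Q_{ij}}|u|\le\sum_{k\le i,\,l\le j}c_{kl}(u),\qquad
[u]_{(1,0),\gamma;Q_{ij}}\le\sum_{l\le j}c_{il}(u),\qquad
[u]_{(0,1),\gamma;Q_{ij}}\le\sum_{k\le i}c_{kj}(u).
\]
Consequently
\begin{align}
[u]_{\gamma;Q_{ij}}&\le3&&\text{for }u\in\cB,\label{eq:ball}\\
\|u\|_{\gamma;Q_{ij}}&\le4\sum_{k\le i,\,l\le j}2^{k+l}\|u\|_*\le16\cdot2^{i+j}\|u\|_*&&\text{for }u\in X.\label{eq:weight}
\end{align}
As there are finitely many cells, $\|\cdot\|_*$ is equivalent to $\|\cdot\|_\gamma$ on $X$. So $\cB$ is a non-empty complete metric space for $\|\cdot\|_*$.

\emph{Step 3: contraction.} For $u\in X$ let $(\Phi u)_t=\int_0^tA(\dd s,\xi_s+u_s)$. This function vanishes on the axes, and its increment over $R$ is the integral over $R$. Thus $\Phi u\in X$ by \eqref{eq:size}. If $u,v\in\cB$, then $\xi+u$ and $\xi+v$ have seminorm at most $4$ on every cell, by \eqref{eq:small} and \eqref{eq:ball}. Proposition~\ref{prop:integral} on $Q_{ij}$ and \eqref{eq:weight} therefore give
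\[
c_{ij}(\Phi u)\le\varepsilon\le\frac1N,\qquad
c_{ij}(\Phi u-\Phi v)\le\varepsilon\|u-v\|_{\gamma;Q_{ij}}\le\frac12\,2^{i+j}\|u-v\|_* .
\]
So $\Phi$ maps $\cB$ into itself and is a $\frac12$-contraction there. It has exactly one fixed point $u\in\cB$, and $\theta=\xi+u$ is a solution.

\emph{Step 4: uniqueness.} Let $\theta\in C^\gamma([0,T]^2;\RR^d)$ be any solution of the original equation. The dilation $u$ of $\theta-\xi$ is a fixed point of $\Phi$ in $X$, and $c_{ij}(u)\le h^{\gamma_1+\gamma_2}[\theta-\xi]_\gamma$. By \eqref{eq:key}, $u\in\cB$ for all large $N$. Any two solutions thus give fixed points in the same set $\cB$ once $N$ is large, and so they coincide.
\end{proof}

The next statement is not needed for Theorem~\ref{thm:main}, but it follows from the same contraction.

\begin{prop}\label{prop:stab}
Let $\theta,\tilde\theta$ be the solutions for the data $(A,\xi)$ and $(\tilde A,\tilde\xi)$. If $\|A\|_{\gamma,\sigma}$, $\|\tilde A\|_{\gamma,\sigma}$, $[\xi]_\gamma$ and $[\tilde\xi]_\gamma$ are at most $M$, then
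\[
\|\theta-\tilde\theta\|_\gamma\le C(M,T)\big(\|\xi-\tilde\xi\|_\gamma+\|A-\tilde A\|_{\gamma,\sigma}\big).
\]
\end{prop}

\begin{proof}
A single $N$, depending on $M$ and $T$, gives \eqref{eq:small} for both sets of data. The fixed points $u,\tilde u\in\cB$ of the two maps $\Phi,\tilde\Phi$ satisfy $\|u-\tilde u\|_*\le\frac12\|u-\tilde u\|_*+\|\Phi\tilde u-\tilde\Phi\tilde u\|_*$. To bound the last term on each cell, replace $\xi$ by $\tilde\xi$ using \eqref{eq:lip}, and then apply \eqref{eq:size} to $A-\tilde A$.
\end{proof}

\section{Regularization of SDEs on the plane}\label{sec:sde}

The local time $L_t=L^{-w}_t$ is the density of the image of Lebesgue measure on $[0,t_1]\times[0,t_2]$ under $-w$. It has compact support because $w$ is continuous. Hence $A_t=b*L_t$ is defined for every tempered distribution $b$, and $\square_RA=b*\square_RL$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
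For $f=\square_RL$ we have $\Delta_j(b*f)=\sum_{|k-j|\le1}\Delta_jb*\Delta_kf$. By H\"older's inequality,
\[
\|\Delta_j(b*f)\|_{L^\infty}\le\sum_{|k-j|\le1}\|\Delta_jb\|_{L^p}\|\Delta_kf\|_{L^q}
\le C2^{-j(\alpha+\zeta)}\|b\|_{B^\zeta_{p,p}}\|f\|_{B^\alpha_{q,q}}.
\]
Thus $b*f\in B^{\alpha+\zeta}_{\infty,\infty}$, and for every $0<\sigma<\alpha+\zeta$,
\begin{equation}\label{eq:conv}
\|A\|_{\gamma,\sigma}\le C\|b\|_{B^\zeta_{p,p}}\|L\|_{C^\gamma([0,T]^2;B^\alpha_{q,q})}.
\end{equation}
By \eqref{eq:cond} we may take $\sigma>1/\gamma_1+1/\gamma_2-1$. Proposition~\ref{prop:integral} and Theorem~\ref{thm:nly} now give the result.
\end{proof}

\begin{rem}\label{rem:classical}
If $b$ is continuous, then $(\square_RA)(x)=\int_Rb(x+w_r)\dd r$. By uniform continuity of $b$ on compact sets, the sums in \eqref{eq:def} converge to $\int_Rb(y_r+w_r)\dd r$. Moreover, every continuous classical solution $x$ of \eqref{eq:sde} has $x-w\in C^\gamma$, because $x-w-\xi$ is the double integral of a bounded function. The two notions of solution therefore agree.
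\end{rem}

\begin{cor}\label{cor:approx}
In the setting of Theorem~\ref{thm:main}, let $\varphi\in C_c^\infty(\RR^d)$ have integral $1$, and put $\varphi^\delta=\delta^{-d}\varphi(\cdot/\delta)$. Then the classical solutions $x^\delta$ of \eqref{eq:sde} with drift $b*\varphi^\delta$ satisfy $\|x^\delta-x\|_\gamma\to0$ as $\delta\to0$.
\end{cor}

\begin{proof}
Choose $1/\gamma_1+1/\gamma_2-1<\sigma<\sigma'<\alpha+\zeta$. The field belonging to $b*\varphi^\delta$ is $A*\varphi^\delta$. Convolution with $\varphi^\delta$ tends to the identity in the operator norm from $C^{\sigma'}_x$ to $C^\sigma_x$, and $\|A\|_{\gamma,\sigma'}<\infty$ by \eqref{eq:conv}. Hence $\|A*\varphi^\delta-A\|_{\gamma,\sigma}\to0$. Conclude by Proposition~\ref{prop:stab} and Remark~\ref{rem:classical}.
\end{proof}

\section{Wave equation with noisy boundary}\label{sec:wave}

Let $d=1$. Put $t(x,y)=\big(\frac{y+x}{\sqrt2},\frac{y-x}{\sqrt2}\big)$, and let $D$ be the set where $t(x,y)\in[0,T]^2$. Given continuous paths $\psi^1,\psi^2$ with $\psi^1(0)=\psi^2(0)$, consider on $D$ the problem
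\begin{equation}\label{eq:wave}
(\partial_x^2-\partial_y^2)u=b(u),\qquad u(y,y)=\psi^1(y),\qquad u(-y,y)=\psi^2(y).
\end{equation}
For smooth $b$, a solution is a continuous function that takes these boundary values and satisfies the equation in the sense of distributions. For a distribution $b$ we follow \cite[Definition 38]{BHR}: $u$ is a solution if, for every mollifier $\varphi$, it is the uniform limit of the solutions with non-linearity $b*\varphi^\delta$. Set
\[
w_t=\psi^1(t_1/\sqrt2)+\psi^2(t_2/\sqrt2)-\psi^1(0).
\]
Up to a translation, $L^{-w}_t$ is the convolution of the local times of $-\psi^1(\cdot/\sqrt2)$ at $t_1$ and of $-\psi^2(\cdot/\sqrt2)$ at $t_2$. The following statement therefore recovers the well-posedness result \cite[Theorems 4 and 39]{BHR}, under the weaker condition \eqref{eq:cond}.

\begin{cor}
If $b$ and $w$ satisfy the hypotheses of Theorem~\ref{thm:main}, then \eqref{eq:wave} has a unique solution. It is given by $u(x,y)=(w+\theta)_{t(x,y)}$, where $\theta$ solves \eqref{eq:nly} with $\xi=0$ and $A=-\frac12\,b*L^{-w}$.
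\end{cor}

\begin{proof}
In the coordinates $t$ we have $\partial_x^2-\partial_y^2=-2\partial_{t_1}\partial_{t_2}$. So for smooth $b$, the function $u(x,y)=\phi_{t(x,y)}$ solves \eqref{eq:wave} if and only if $\phi_t=w_t-\frac12\int_0^tb(\phi_s)\dd s$. Apply Corollary~\ref{cor:approx} with drift $-b/2$.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} is deterministic. To apply it to a random field one needs almost sure bounds on the local time. Such bounds are proved in \cite{BHR} for the fractional Brownian sheet and for sums of fractional Brownian motions, and in \cite{BHK} for more general Gaussian fields. They are a separate question, and we have neither used nor reproved them.

When $\gamma_2=1$, the condition of Theorem~\ref{thm:nly} reads $\sigma>1/\gamma_1$, which is the usual condition for uniqueness in the one-parameter theory \cite{Galeati}. We do not know whether the threshold $1/\gamma_1+1/\gamma_2-1$ is optimal when both exponents are less than $1$.

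The counting in the proof of Theorem~\ref{thm:nly} is specific to two parameters. With $k$ parameters, an increment along one coordinate collects up to $N^{k-1}$ cells, so the analogue of \eqref{eq:key} requires $\gamma_1+\dots+\gamma_k>k-1$. For $k\ge3$ this no longer follows from $\gamma_i>\frac12$. It would be interesting to find an equally short argument for the remaining range.

\end{document}
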